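\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\title[Infinite generation on homology 4-balls]{Infinitely generated groups of absolutely exotic diffeomorphisms of homology 4-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many integral homology $4$-balls with finite fundamental group whose groups of absolutely exotic mapping classes are not finitely generated.
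We also construct such manifolds in the homotopy type of $S^2$.
The diffeomorphisms all come from one exotic diffeomorphism of a contractible $4$-manifold, which is re-embedded by winding one of its $2$-handles around a torus.
\end{abstract}

\maketitle

\section{Main results}
\label{sec:main}

For a compact smooth $4$-manifold $V$ with boundary, let $\Diff(V)$ and $\Homeo(V)$ be its diffeomorphism and homeomorphism groups.
A subscript $\del$ indicates the subgroup of maps that fix a neighborhood of $\del V$ pointwise.
Set
\begin{align*}
\Ex(V)&=\ker\bigl(\pi_0(\Diff(V))\to\pi_0(\Homeo(V))\bigr),\\
\Ex_\del(V)&=\ker\bigl(\pi_0(\Diff_\del(V))\to\pi_0(\Homeo_\del(V))\bigr).
\end{align*}
Following \cite{KMTabs}, we call the non-trivial elements of these groups \emph{absolutely exotic} and \emph{relatively exotic}, respectively.
We write $\Z^\infty$ for the free abelian group of countably infinite rank.
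All manifolds are smooth and oriented.

Ruberman \cite{Rub98,Rub99} discovered exotic diffeomorphisms of closed $4$-manifolds and showed that they can form an infinitely generated group.
Exotic diffeomorphisms are now known to exist on the smallest $4$-manifolds as well.
They exist on contractible manifolds \cite{KMTdehn}, where they can generate groups with abelianization of any finite rank \cite{KMPW}, and can be absolutely exotic of infinite order \cite{KMTabs}.
They exist even on $D^4$ \cite{KPT}.
Infinite generation has been harder to carry over.
Konno and Mallick \cite{KM} studied this problem, and proved that the known infinitely generated groups detected by Seiberg--Witten theory cannot be localized to an embedded rational homology ball.
With $b_2=2$, they obtained every finite rank on compact manifolds, and infinite rank on an open manifold.
Whether a homology ball can itself have an infinitely generated group of exotic mapping classes was left open.

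We show that it can, even when the fundamental group is finite and isotopies are allowed to move the boundary.

\begin{thm}
\label{thm:ball}
There are infinitely many integral homology $4$-balls $V$ with finite fundamental group such that $\Ex(V)$ surjects onto $\Z^\infty$.
In particular, $\Ex(V)$ is not finitely generated.
\end{thm}

These manifolds have the homotopy type of the punctured Poincar\'e sphere.
Thus Theorem~\ref{thm:ball} is a special case of the next result, which also gives rational homology balls with fundamental group $\Z/p$ for every $p\ge3$, and simply-connected examples with $b_2=1$.

\begin{thm}
\label{thm:general}
Let $K$ be either $S^2$, or $M\setminus\{\mathrm{pt}\}$ for a spherical space form $M=S^3/G$ with $|G|\ge3$.
Then there are infinitely many pairwise non-homeomorphic compact $4$-manifolds $V$, homotopy equivalent to $K$, such that $\Ex(V)$ surjects onto $\Z^\infty$.
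\end{thm}

The proof starts from the cork theorem for diffeomorphisms of Krushkal, Mukherjee, Powell and Warren \cite{KMPW}, which we apply to a single diffeomorphism of Ruberman's type.
We arrange that the contractible support contains a prescribed $2$-handle of the ambient manifold.
We then enlarge this handle to a manifold in which it can be wound any number of times around a torus.
This gives infinitely many copies of the same diffeomorphism inside one small manifold.
Each turn around the torus shifts the spin$^c$ structures on which the families Seiberg--Witten invariant is non-zero.

\begin{rem}
In a homology ball the torus is null-homologous, so no shift is visible in a closed manifold that contains the ball.
This is consistent with \cite{KM}.
Our invariants come from embedding the universal cover, where the torus is essential.
\end{rem}

In the simply-connected case, the topological mapping class group is known by work of Orson and Powell \cite{OP}, and we obtain the following contrast.

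\begin{cor}
\label{cor:sphere}
There is a compact $4$-manifold $V$, homotopy equivalent to $S^2$, such that $\pi_0(\Homeo_\del(V))$ is trivial and $\pi_0(\Diff_\del(V))$ is not finitely generated.
\end{cor}

We do not settle the case of contractible manifolds.
Section~\ref{sec:contractible} explains why it is out of reach of the invariants used here.

\section{Corks with a prescribed 2-handle}
\label{sec:cork}

Let $U$ be a compact simply-connected $4$-manifold.
We say that $f\in\Diff_\del(U)$ is \emph{$1$-stably trivial} if $f\#\id$ is isotopic to the identity of $U\#(S^2\times S^2)$ relative to the boundary.

\begin{thm}[Krushkal--Mukherjee--Powell--Warren \cite{KMPW}]
\label{thm:KMPW}
A $1$-stably trivial diffeomorphism of $U$ is isotopic, relative to the boundary, to one supported in a compact contractible codimension-$0$ submanifold $A\subset\operatorname{int}U$.
One can choose $A$ to be built from handles of index at most $2$.
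\end{thm}

We need the following refinement.
Throughout, blowing up means connected sum with $\CPb$, and a relative diffeomorphism of a submanifold is extended by the identity without a change of notation.

\begin{prop}
\label{prop:cork}
Suppose that $U=U^-\cup h$, where $h$ is a $2$-handle attached along a solid torus $H\subset\del U^-$, and let $f\in\Diff_\del(U)$ be $1$-stably trivial.
After blowing up finitely many points of $U^-$, which may be taken arbitrarily close to $\del U$, there is a compact codimension-$0$ submanifold $B\subset U^-$ with $B\cap\del U^-=H$ such that:
\begin{itemize}
\item $C=B\cup h$ is contractible;
\item $f$ is isotopic in $\Diff_\del(U)$ to some $g\in\Diff_\del(C)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $A$ as in Theorem~\ref{thm:KMPW}, and let $L$ be a $2$-dimensional spine of $A$.
Moving $A$ by an isotopy in the interior of $U$ conjugates the localized diffeomorphism, and does not change its relative isotopy class.
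We may therefore move $L$ freely and shrink $A$ into any neighborhood of it.

Make $L$ transverse to the cocore of $h$.
The intersection consists of $r$ interior points of $2$-cells, and after a finger move we may assume that $r\ge1$.
Pushing the rest of $L$ radially away from the cocore, we arrange that $L\cap h$ consists of $r$ parallel copies of the core.
Let $B_0$ be the union of a thin collar $H\times[0,\varepsilon]\subset U^-$ and a thin regular neighborhood of $L\cap U^-$.
Put $C_0=B_0\cup h$, and shrink $A$ into its interior.
Since $L$ and $h$ are contractible and meet in $r$ disjoint discs,
\[
C_0\simeq L\cup h\simeq\textstyle\bigvee^{r-1}S^1 .
\]

It remains to kill these circles.
As in the proof of the classical cork theorem \cite{CFHS}, we do so with $2$-handles taken from the complement.
Let $Q$ be the closure of $U\setminus C_0$, and let $F=C_0\cap Q$.
The manifold $C_0$ is built from handles of index at most $2$, so $\del C_0$ is connected and $\pi_1(\del C_0)\to\pi_1(C_0)$ is onto.
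Now $F$ is obtained from $\del C_0$ by removing the solid torus $h\cap\del U$.
Hence $F$ is connected and $\pi_1(F)\to\pi_1(C_0)$ is onto.
It follows that $Q$ is connected too.

Choose disjoint proper arcs in $Q$, with endpoints near a base point of $F$, that represent generators of $\pi_1(Q)$.
Transfer their neighborhoods from $Q$ to $B_0$.
This does not change $\pi_1(Q)$, and $C_0$ is still homotopy equivalent to a wedge of circles.
Now $\pi_1(F)$ surjects onto both $\pi_1(C_0)$ and $\pi_1(Q)$.
Call the kernels $K_1$ and $K_2$.
By van Kampen's theorem,
\[
\pi_1(F)/K_1K_2\cong\pi_1(U)=1 ,
\]
so $K_2$ surjects onto $\pi_1(C_0)$.
We can thus find disjoint circles in $F$ that represent a free basis of $\pi_1(C_0)$ and are null-homotopic in $Q$.

These circles bound generically immersed discs in $Q$.
Since $Q$ is connected, an isotopy supported in its interior moves all their double points as close to $\del U$ as we like.
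In particular, we may put them in a collar on which the isotopy from $f$ to the localized diffeomorphism $g$ is stationary.
Blowing up the double points makes the discs disjoint and embedded.
Let $B$ be the union of $B_0$ and their tubular neighborhoods.
Then $B\cup h$ is obtained from $C_0$ by attaching $2$-handles along a free basis of its fundamental group, so it is contractible.
\end{proof}

Since $B\cup h$ is contractible, the inclusion $H\subset B$ is a homology equivalence, the core of $H$ normally generates $\pi_1(B)$, and $\del B\setminus\operatorname{int}H$ is connected.
Let
\[
DB=B\cup_{\del B\setminus\operatorname{int}H}(-B).
\]
Its boundary is the double of $H$, which we identify with $\del(H\times[0,1])$.

\begin{lem}
\label{lem:double}
Let $Y$ be a closed simply-connected $4$-manifold.
Replacing an embedded copy of $H\times[0,1]$ in $Y$ by $DB$ yields $Y\#\Sigma$ for a homotopy $4$-sphere $\Sigma$.
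A surface in $Y$ that avoids $H\times[0,1]$ keeps its class under the identification $H_2(Y\#\Sigma)=H_2(Y)$.
\end{lem}

\begin{proof}
The copy of $H\times[0,1]\cong S^1\times D^3$ is a neighborhood of a null-homotopic circle, so an ambient isotopy moves it into a $4$-ball.
This gives the decomposition, with $\Sigma=DB\cup(D^2\times S^2)$.
The group $\pi_1(DB)$ is generated by two copies of $\pi_1(B)$, each normally generated by a circle that generates $\pi_1(\del DB)$.
Hence $\Sigma$ is simply-connected.
Since $\chi(DB)=0$, we have $\chi(\Sigma)=2$, and $\Sigma$ is a homotopy sphere.
Finally, $H_2(Y\#\Sigma)=H_2(Y)$ is the homology of the exterior of the ball relative to its boundary, and the ambient isotopy acts trivially on $H_2(Y)$.
\end{proof}

\section{Winding the handle around a torus}
\label{sec:wind}

Write $I=[0,1]$ and $T^2=S^1\times S^1$.
We call $S^1\times\{\mathrm{pt}\}$ an $a$-curve and $\{\mathrm{pt}\}\times S^1$ a $b$-curve.
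Framings of curves on a torus are measured against the framing given by the torus.
Homology and cohomology classes of closed manifolds are identified by Poincar\'e duality.

\subsection{The initial diffeomorphism}
Fix an elliptic Lefschetz fibration
\[
p\colon K3\to S^2=D_+\cup D_-
\]
with twelve critical values in each hemisphere, whose vanishing cycles are alternately $a$ and $b$.
Then $Z=p^{-1}(D_+)$ is the exterior of a fiber in the rational elliptic surface.
It is simply-connected, and $\del Z=T^2\times\del D_+$.
Let $H=S^1\times D^2\subset\del Z$ be a product neighborhood of an $a$-curve, and attach a $2$-handle $h$ along $H$ with framing $-1$.

The manifold $Z\cup h$ contains one of the nuclei $N(2)$ of Gompf and Mrowka \cite{GM}; see also \cite[Section~3.1]{GS}.
Its fiber is the rim torus $b\times\del D_+$, pushed into $Z$.
Its section is the $(-2)$-sphere formed by the core of $h$ and a thimble for $a$ in $Z$.
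The nucleus is simply-connected, its boundary is a homology sphere, and its intersection form is hyperbolic.
Orient the fiber and the section so that they intersect positively, and let $\tau$ be the sum of their classes.
Then $\tau^2=0$, and $\tau$ passes once over $h$.

Put
\[
U^-=Z\#\CPb\#(S^2\times S^2),\qquad U=U^-\cup h,
\]
taking the connected sums inside the nucleus.
Thus $U$ contains
\[
P=N(2)\#\CPb\#(S^2\times S^2).
\]
Let $e$ be the exceptional class.
Wall \cite{Wall} proved that if a compact simply-connected $4$-manifold has homology sphere boundary and indefinite intersection form, then after one connected sum with $S^2\times S^2$ every automorphism of the form is induced by a diffeomorphism supported in the interior.
Since $(e+\tau)^2=-1$, there is $\Phi\in\Diff_\del(P)$ that induces the reflection
\begin{equation}
\label{eq:reflection}
z\longmapsto z+2\bigl(z\cdot(e+\tau)\bigr)(e+\tau).
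\end{equation}
Let $\xi$ be the diagonal sphere in the summand $S^2\times S^2$, and let $\rho$ be the Dehn twist along $\xi$.
It is supported near $\xi$ and acts on homology by $z\mapsto z-(z\cdot\xi)\xi$.
Following the constructions of Ruberman \cite{Rub98} and Baraglia--Konno \cite{BK}, we define
\[
f=(\Phi\rho\Phi^{-1})\circ\rho^{-1}.
\]

\begin{lem}
\label{lem:stable}
The diffeomorphism $f$ is $1$-stably trivial.
\end{lem}

\begin{proof}
This is the argument of \cite{AKMR}; compare \cite{KMPW}.
By \cite{AKMRS}, two spheres in a simply-connected $4$-manifold that represent the same non-characteristic class and have simply-connected complements become isotopic after one connected sum with $S^2\times S^2$.
The spheres $\xi$ and $\Phi(\xi)$ in $P$ are homologous by \eqref{eq:reflection}.
Each has a geometrically dual sphere, so their complements are simply-connected.
Their class is not characteristic, since $\xi\cdot e=0$.
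Hence the Dehn twists $\rho$ and $\Phi\rho\Phi^{-1}$ along these spheres become isotopic after one stabilization.
\end{proof}

Apply Proposition~\ref{prop:cork} to $f$, with the new blow-ups outside $P$.
From now on $U^-$ and $U$ denote the blown-up manifolds.
We fix the resulting $B\subset U^-$, the contractible manifold $C=B\cup h$, and $g\in\Diff_\del(C)$.

\subsection{Infinitely many copies}
Write $T^2\times I\times I=S^1\times\Omega$, where the first factor is the $a$-direction and $\Omega=S^1\times I\times I$ is a solid torus.
Choose disjoint discs
\[
\delta_0,\delta_1\subset S^1\times(0,1)\times\{1\}\subset\del\Omega .
\]
Attach $B$ along $S^1\times\delta_0$ and $h$ along $S^1\times\delta_1$.
In both cases we use a product identification with $H=S^1\times D^2$ that is compatible with the orientations, so that $h$ again has framing $-1$.
Call the result
\[
R=B\cup(T^2\times I\times I)\cup h .
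\]

For $k\in\Z$, choose a properly embedded arc $\alpha_k\subset\Omega$ from $\delta_0$ to $\delta_1$ such that $[\alpha_k-\alpha_0]=k$ in $H_1(\Omega)=\Z$.
Thicken it to a copy of $D^2\times I$ with ends $\delta_0$ and $\delta_1$.
The product of this with $S^1$ is a copy of $H\times I$ joining $B$ to $h$.
Its union with $h$ is a $2$-handle $h_k$ attached to $B$ in the same way as the original one.
Stretching $h$ onto $h_k$ defines an embedding
\[
\psi_k\colon U\longrightarrow U^-\cup_H(T^2\times I\times I)\cup h
\]
that is the identity on $U^-$ and carries $C$ to $C_k=B\cup h_k\subset R$.
Set
\[
g_k=\psi_k\, g\,\psi_k^{-1}\in\Diff_\del(C_k)\subset\Diff_\del(R).
\]
The relative topological mapping class group of a compact contractible $4$-manifold is trivial \cite{OP}.
Therefore $g_k$ represents an element of $\Ex_\del(R)$.

\subsection{Closed manifolds containing $R$}
Let
\[
N=(T^2\times[0,3]\times I)\cup h\cup h',
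\]
where $h$ is attached as above and $h'$ is a $2$-handle attached with framing $-1$ along a $b$-curve in a level torus of $T^2\times(2,3)\times\{1\}$.
This is the neighborhood of a cusp fiber, so it is homotopy equivalent to $S^2$.
We have inclusions
\[
R\ \subset\ B\cup_H N\ \subset\ W:=U^-\cup_H N .
\]

The manifold $W$ embeds in
\[
X_0=K3\#n\CPb\#(S^2\times S^2),
\]
where $n$ is the number of blow-ups in $U^-$.
To see this, take a small disc $D\subset\operatorname{int}D_-$ of regular values close to $\del D_+$, and identify $p^{-1}(D)$ with $T^2\times[0,3]\times I$.
Join $\del D$ by three disjoint arcs to $\del D_+$ and to two critical values in $D_-$ with vanishing cycles $a$ and $b$.
An $a$-curve transported along the first arc sweeps out an annulus, whose neighborhood joins $p^{-1}(D)$ to $H\subset\del Z$.
Neighborhoods of the two thimbles provide $h$ and $h'$.
The cyclic order of the three arcs does not matter, because disjoint $a$-curves can be moved past each other in $T^2\times\del D$.
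Under this embedding, the torus $T^2$ represents the fiber class $T\ne0$ of $K3$.

We call a closed manifold $X\supset W$ \emph{admissible} if it is obtained from $X_0$ by the following operations, all performed outside $W$.
First blow up finitely many points, and then replace finitely many disjoint copies of $H\times I$ by $DB$.
By Lemma~\ref{lem:double},
\begin{equation}
\label{eq:XY}
X=Y\#(S^2\times S^2),\qquad Y\cong K3\#m\CPb\#\Sigma,
\end{equation}
where $\Sigma$ is a homotopy sphere and $S^2\times S^2$ is the summand contained in $U^-$.
Let $\Tor(X)\subset\pi_0(\Diff(X))$ be the subgroup acting trivially on homology.

\begin{prop}
\label{prop:detect}
For every admissible $X$ there is a homomorphism
\[
\mathcal S=(\mathcal S_j)_{j\in\Z}\colon\Tor(X)\longrightarrow\bigoplus_{j\in\Z}\Z
\]
with the following properties:
\begin{enumerate}
\item $\mathcal S_j(g_k)$ is odd if and only if $j=k$;
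\item if $\phi\in\Tor(X)$ is represented by a diffeomorphism that is the identity on $U^-$, then every $\mathcal S_j(\phi)$ is even.
\end{enumerate}
\end{prop}

We first recall the facts from gauge theory that the proof uses \cite{Rub98,BK}; see also \cite[Section~2]{Bar}.
Let $X$ be closed and simply-connected with $b^+(X)\ge3$.
Identify spin$^c$ structures with characteristic classes $c$, and put
\[
d_X(c)=\tfrac14\bigl(c^2-2\chi(X)-3\sigma(X)\bigr).
\]
If $d_X(c)=-1$, the families Seiberg--Witten invariant $\FSW(\,\cdot\,,c)$ is a homomorphism to $\Z/2$ from the group of orientation-preserving mapping classes that fix $c$.
It satisfies
\begin{equation}
\label{eq:natural}
\FSW(\Psi\phi\Psi^{-1},c)=\FSW(\phi,\Psi^*c)
\end{equation}
for orientation-preserving diffeomorphisms $\Psi$.
On $\Tor(X)$ it is the reduction of an integer-valued homomorphism $\FSW^{\Z}(\,\cdot\,,c)$, and for a fixed mapping class this integer vanishes for all but finitely many $c$.

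Suppose further that $X=Y\#(S^2\times S^2)$ with $b^+(Y)\ge3$, and that $c\in H^2(Y)$ is characteristic with $d_Y(c)=0$.
Let $\phi_1$ and $\phi_2$ be diffeomorphisms of $Y$ and $S^2\times S^2$ that are the identity near the connected sum balls, with $\phi_1^*c=c$.
The gluing formula of Baraglia and Konno \cite{BK} states that
\begin{equation}
\label{eq:gluing}
\FSW(\phi_1\#\phi_2,c)=
\begin{cases}
\SW(Y,c)\bmod2&\text{if $\phi_2$ reverses the orientation of $H^+$},\\
0&\text{otherwise},
\end{cases}
\end{equation}
where $H^+=H^+(S^2\times S^2)$.

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Let $e=e_1,e_2,\dots,e_m$ be the exceptional classes in \eqref{eq:XY}, and put $e'=e_2+\dots+e_m$.
Connected sum with a homotopy sphere does not change Seiberg--Witten invariants \cite{KoMT}.
So by the blow-up formula \cite{FS}, a class $c$ with $d_Y(c)=0$ has $\SW(Y,c)=\pm1$ if $c=\pm e_1\pm\dots\pm e_m$, and $\SW(Y,c)=0$ otherwise.

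Let $\tau_k=(\psi_k)_*\tau\in H_2(K3)$.
This class is non-zero, as it intersects the rim torus once.
Since $\tau$ passes once over $h$, the difference $\tau_k-\tau_0$ is represented by $S^1\times(\alpha_k-\alpha_0)$.
Orienting $T$ suitably, we have
\[
\tau_k=\tau_0+kT .
\]
Each $\tau_k$ has square zero, and it follows that $\tau_j\cdot\tau_k=0$ for all $j$ and $k$.
Define
\[
c_j=2\tau_j+e+e'\in H^2(Y).
\]
This class is characteristic with square $-m$, so $d_Y(c_j)=0$ and $d_X(c_j)=-1$.
Put $\mathcal S_j=\FSW^\Z(\,\cdot\,,c_j)$.
Property (2) is then the case $\phi_2=\id$ of \eqref{eq:gluing}.

For (1), transport the isotopy between $g$ and $f$ by $\psi_k$.
The twist $\rho$ is supported in $U^-$, where $\psi_k$ is the identity.
Hence $g_k$ is isotopic in $X$ to
\[
(\Phi_k\rho\Phi_k^{-1})\circ\rho^{-1},\qquad\text{where }\Phi_k=\psi_k\Phi\psi_k^{-1}.
\]
Since $\del P$ is a homology sphere, $H_2(\psi_k(P))$ is an orthogonal summand of $H_2(X)$, and $\Phi_k$ acts on all of $H_2(X)$ as the reflection in $e+\tau_k$.
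From $c_j\cdot(e+\tau_k)=-1$ we get
\[
\Phi_k^*c_j=c_j-2(e+\tau_k)=2(j-k)T-e+e'.
\]
Both $c_j$ and $\Phi_k^*c_j$ lie in $H^2(Y)$, so they are fixed by $\rho$.
Moreover $\rho$ reverses the orientation of $H^+(S^2\times S^2)$.
By \eqref{eq:natural} and \eqref{eq:gluing}, we obtain modulo $2$
\begin{align*}
\mathcal S_j(g_k)&\equiv\FSW(\rho,\Phi_k^*c_j)+\FSW(\rho,c_j)\\
&\equiv\SW\bigl(Y,2(j-k)T-e+e'\bigr)+\SW\bigl(Y,2\tau_j+e+e'\bigr).
\end{align*}
The second term vanishes because $\tau_j\ne0$.
The first is odd exactly when $j=k$.
\end{proof}

\section{From winding to infinite generation}
\label{sec:proofs}

We now prove the results of Section~\ref{sec:main}, starting with their relative version.

\begin{thm}
\label{thm:relative}
For $K$ as in Theorem~\ref{thm:general}, there is a compact $4$-manifold $V_0\simeq K$ with connected boundary such that $\Ex_\del(V_0)$ surjects onto $\Z^\infty$.
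\end{thm}

\begin{proof}
In each case we construct $V_0\supset R$ and a homomorphism $\Ex_\del(V_0)\to\bigoplus_j\Z$ that sends the $g_k$ to vectors whose reductions modulo $2$ form the standard basis.
Such vectors are linearly independent.
The image is therefore a subgroup of infinite rank in a countable free abelian group, and so is isomorphic to $\Z^\infty$.

\smallskip
\emph{The case $K=S^2$.}
Let $V_0=B\cup_HN$.
It contains the contractible manifold $\psi_0(C)=B\cup h_0$, which meets $N$ in the $4$-ball $h_0$.
Hence
\[
V_0\simeq V_0/(B\cup h_0)=N/h_0\simeq N\simeq S^2 .
\]
The inclusions $V_0\subset W\subset X_0$ give a homomorphism $\Ex_\del(V_0)\to\Tor(X_0)$.
Compose it with $\mathcal S$ and apply Proposition~\ref{prop:detect}(1).

\smallskip
\emph{The case $K=M\setminus\{\mathrm{pt}\}$.}
The only free isometric involution of $S^3$ is the antipodal map.
As $|G|\ge3$, there is thus $\gamma\in G$ with $\gamma^2\ne1$.
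Start with a small disc in $M$, extend a narrow band from it along a loop representing $\gamma$, and let the end of the band clasp the disc.
We get an immersed disc whose only singularity is one clasp.
Let $J\subset M$ be its boundary.

The lifts of the disc to $S^3$ are embedded discs $\Delta_\eta$, indexed by $\eta\in G$.
The disc $\Delta_\eta$ has one clasp with $\Delta_{\eta\gamma}$ and one with $\Delta_{\eta\gamma^{-1}}$, and these are different lifts.
So the preimage of $J$ has $|G|$ components $J_\eta=\del\Delta_\eta$, and $J_1\cup J_\gamma$ is a Hopf link.

Let $E$ be the exterior of $J$ in $M$.
Identify a collar of $\del E$ with $T^2\times I$, in such a way that $\del E=T^2\times\{0\}$, the $a$-curves are meridians, and the $b$-curves lift to Seifert longitudes in $S^3$.
Then $T^2\times I\times I\subset E\times I$.
Attaching $B$ and $h$ as in the definition of $R$, we obtain
\[
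V_0=B\cup(E\times I)\cup h\ \supset\ R .
\]
(The piece $(E\times I)\cup h$ has the same form as Gompf's corks \cite{Gom}, with $M$ in place of $S^3$.)
Collapsing $B\cup h_0$ as before shows that $V_0$ is homotopy equivalent to $E$ with a $2$-cell attached along a meridian, that is, to $M\setminus\{\mathrm{pt}\}$.

Let $\widetilde V_0$ be the universal cover, and let $\widetilde E\subset S^3$ be the exterior of $\bigcup_\eta J_\eta$.
The group $\pi_1(R)$ is generated by a $b$-curve, which is null-homotopic in $V_0$.
So the preimage of $R$ consists of disjoint copies $R_\eta$.
Thus $\widetilde V_0$ is obtained from $\widetilde E\times I$ by attaching, for each $\eta$, a copy $B_\eta$ of $B$ and a $(-1)$-framed handle $h_{(\eta)}$ along two meridians of $J_\eta$ in $\widetilde E\times\{1\}$.

We claim that $\widetilde V_0$ embeds in an admissible manifold $X$, with $R_1$ mapped identically to $R$ and every other $R_\eta$ disjoint from $U^-$.
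Fill in all components of the link except $J_1$ and $J_\gamma$.
This embeds $\widetilde E$ in the exterior of a Hopf link.
We identify the latter with $T^2\times[0,3]$ so that $T^2\times[0,1]$ is the parametrized collar at $J_1$ and $T^2\times[2,3]$ is the collar at $J_\gamma$.
A meridian of $J_\gamma$ is parallel to a longitude of $J_1$, so we may choose the identification to make it a $b$-curve.
Then
\[
(T^2\times[0,3]\times I)\cup h_{(1)}\cup h_{(\gamma)}=N .
\]
Regard $B_1$ as the submanifold $B$ of $U^-$.
Then $\widetilde V_0$ lies in the manifold obtained from $W=U^-\cup_HN$ by attaching the remaining $|G|-2$ handles and the remaining $|G|-1$ copies of $B$.
All of these are attached along $T^2\times(1,3)\times\{1\}$, away from $U^-$.

The remaining handles are attached along meridians of the components that were filled in.
These circles bound disjoint discs in $\del W$, and their torus framings agree with the framings given by the discs.
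So the handles are attached along a $(-1)$-framed unlink, and they embed in a blow-up of an outer collar of $W$ in $X_0$.
For each remaining $B_\eta$, take an outward collar $H\times I$ of its attaching region and replace it by $DB$.
The first half of $DB$ is the required copy of $B$.
This proves the claim.

Now let $\phi$ represent an element of $\Ex_\del(V_0)$.
Lift a topological isotopy from the identity to $\phi$, relative to the boundary.
It ends at a lift $\widetilde\phi\in\Diff_\del(\widetilde V_0)$ of $\phi$ that is topologically isotopic to the identity relative to the boundary.
This is the only lift that fixes the boundary, so $\phi\mapsto\widetilde\phi$ defines a homomorphism.
Consider the composition
\[
\Ex_\del(V_0)\longrightarrow\Ex_\del(\widetilde V_0)\longrightarrow\Tor(X)\xrightarrow{\ \mathcal S\ }\bigoplus_{j\in\Z}\Z .
\]
The lift $\widetilde g_k$ is the product of one copy of $g_k$ in each $R_\eta$.
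Each factor belongs to $\Tor(X)$, since it is supported in a contractible submanifold.
By Proposition~\ref{prop:detect}(2), the factors with $\eta\ne1$ contribute even integers to every $\mathcal S_j$.
By Proposition~\ref{prop:detect}(1), $\mathcal S_j(\widetilde g_k)$ is therefore odd exactly when $j=k$.

In both cases $\del V_0$ is connected, because it is obtained from a connected $3$-manifold by replacing solid tori with connected manifolds.
\end{proof}

To pass to absolute mapping classes we use the cobordisms of Akbulut and Ruberman \cite{AR}, in the form given by Konno, Mallick and Taniguchi.
A cobordism $\Gamma$ from $Y_0$ to $Y_1$ is called \emph{invertible} if $\Gamma\cup_{Y_1}\Gamma'\cong Y_0\times I$ for some cobordism $\Gamma'$ from $Y_1$ to $Y_0$.

\begin{thm}[{\cite[Theorem~2.1 and its proof]{KMTabs}}]
\label{thm:AR}
Let $V'$ be a compact $4$-manifold with connected boundary.
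There is an invertible homology cobordism $\Gamma$ starting at $\del V'$ such that $V=V'\cup\Gamma$ is homotopy equivalent to $V'$ and $\pi_1(\Diff(\del V))=0$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:ball} and~\ref{thm:general}]
Take $V_0$ from Theorem~\ref{thm:relative}.
Let $A$ be a Mazur manifold whose boundary is not simply-connected.
It is contractible and embeds in $S^4$.
For $i\ge1$, let $V_i'$ be the boundary connected sum of $V_0$ with $i$ copies of $A$, and let $V_i\simeq K$ be obtained from $V_i'$ by Theorem~\ref{thm:AR}.

Invertibility embeds $V_i$ in the union of $V_i'$ with an outer collar, and the copies of $A$ embed in an outer collar of $V_0$.
So we have inclusions
\[
V_0\subset V_i\subset V_0\cup(\del V_0\times I).
\]
The composite inclusion induces an isomorphism on $\Ex_\del$.
Hence $\Ex_\del(V_i)$ surjects onto $\Ex_\del(V_0)$, and so onto $\Z^\infty$.

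Next we show that $\Ex_\del(V_i)\to\Ex(V_i)$ is an isomorphism.
Restriction to the boundary gives an exact sequence
\[
\pi_1(\Diff(\del V_i))\to\pi_0(\Diff_\del(V_i))\to\pi_0(\Diff(V_i))\to\pi_0(\Diff(\del V_i)),
\]
which maps to the corresponding sequence for homeomorphisms.
For a closed $3$-manifold, the inclusion of the diffeomorphism group into the homeomorphism group is a weak equivalence \cite{Cerf,Hat}.
Thus the first term vanishes in both sequences, and the last terms are isomorphic.
Injectivity follows at once.
An element of $\Ex(V_i)$ restricts trivially to $\pi_0(\Diff(\del V_i))$, so it comes from $\pi_0(\Diff_\del(V_i))$.
Its preimage lies in $\Ex_\del(V_i)$ because $\pi_0(\Homeo_\del(V_i))\to\pi_0(\Homeo(V_i))$ is injective.
Therefore $\Ex(V_i)$ surjects onto $\Z^\infty$.

Finally, the composition $\del V_i\subset\del V_i'\times I\to\del V_i'$ has degree one, so it is surjective on fundamental groups.
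By Grushko's theorem, $\pi_1(\del V_i')$ needs at least $i$ generators, and hence so does $\pi_1(\del V_i)$.
The $V_i$ thus include infinitely many homeomorphism types.
This proves Theorem~\ref{thm:general}.
Taking $M$ to be the Poincar\'e sphere gives Theorem~\ref{thm:ball}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let $V=B\cup_HN$.
It is simply-connected with connected boundary, and $H_2(V)=\Z$ is generated by a torus of square zero.
For a compact simply-connected $4$-manifold with connected boundary and vanishing intersection form, the main theorem of \cite{OP} identifies $\pi_0(\Homeo_\del)$ with the second exterior power of $H_2$.
Here that group is zero.
Hence $\pi_0(\Diff_\del(V))=\Ex_\del(V)$, which surjects onto $\Z^\infty$ by the proof of Theorem~\ref{thm:relative}.
\end{proof}

\section{The contractible case}
\label{sec:contractible}

We do not know whether $\Ex(V)$ can be infinitely generated when $V$ is contractible.
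In that case there are no non-trivial connected covers to embed.
By Lin's gluing theorem \cite{Lin}, the homomorphisms $\FSW^\Z$ obtained from embeddings of $V$ in closed manifolds factor through a single graded piece of the monopole Floer homology of $\del V$, which is finitely generated; compare \cite{KM,KMPW}.
So among compact simply-connected manifolds with connected boundary, the value $b_2=1$ in Theorem~\ref{thm:general} is the smallest for which these invariants can detect infinite generation.

\begin{rem}
The construction does give candidates.
If $E$ is the exterior of a non-trivial knot in $S^3$, then $B\cup(E\times I)\cup h$ is contractible and supports all the diffeomorphisms $g_k$.
To show that they are independent there, one would need an invariant that does not factor through a finitely generated group attached to the boundary.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR}
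S.~Akbulut and D.~Ruberman,
\emph{Absolutely exotic compact 4-manifolds},
Comment. Math. Helv. \textbf{91} (2016), 1--19.

\bibitem{AKMR}
D.~Auckly, H.~J. Kim, P.~Melvin and D.~Ruberman,
\emph{Stable isotopy in four dimensions},
J. Lond. Math. Soc. (2) \textbf{91} (2015), 439--463.

\bibitem{AKMRS}
D.~Auckly, H.~J. Kim, P.~Melvin, D.~Ruberman and H.~Schwartz,
\emph{Isotopy of surfaces in 4-manifolds after a single stabilization},
Adv. Math. \textbf{341} (2019), 609--615.

\bibitem{Bar}
D.~Baraglia,
\emph{On the mapping class groups of simply connected smooth 4-manifolds},
Algebr. Geom. Topol. \textbf{26} (2026), 1635--1653.

\bibitem{BK}
D.~Baraglia and H.~Konno,
\emph{A gluing formula for families Seiberg--Witten invariants},
Geom. Topol. \textbf{24} (2020), 1381--1456.

\bibitem{Cerf}
J.~Cerf,
\emph{Groupes d'automorphismes et groupes de diff\'eomorphismes des vari\'et\'es compactes de dimension 3},
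Bull. Soc. Math. France \textbf{87} (1959), 319--329.

\bibitem{CFHS}
C.~L. Curtis, M.~H. Freedman, W.~C. Hsiang and R.~Stong,
\emph{A decomposition theorem for $h$-cobordant smooth simply-connected compact 4-manifolds},
Invent. Math. \textbf{123} (1996), 343--348.

\bibitem{FS}
R.~Fintushel and R.~Stern,
\emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture},
Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem{Gom}
R.~E. Gompf,
\emph{Infinite order corks},
Geom. Topol. \textbf{21} (2017), 2475--2484.

\bibitem{GM}
R.~E. Gompf and T.~S. Mrowka,
\emph{Irreducible 4-manifolds need not be complex},
Ann. of Math. (2) \textbf{138} (1993), 61--111.

\bibitem{GS}
R.~E. Gompf and A.~I. Stipsicz,
\emph{4-manifolds and Kirby calculus},
Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Hat}
A.~Hatcher,
\emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$},
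Ann. of Math. (2) \textbf{117} (1983), 553--607.

\bibitem{KPT}
S.~Kang, J.~Park and M.~Taniguchi,
\emph{Exotic diffeomorphisms and psc metrics on the 4-sphere},
arXiv:2611.37808.

\bibitem{KM}
H.~Konno and A.~Mallick,
\emph{On localizing groups of exotic diffeomorphisms of 4-manifolds},
arXiv:2406.11773.

\bibitem{KMTdehn}
H.~Konno, A.~Mallick and M.~Taniguchi,
\emph{Exotic Dehn twists on 4-manifolds},
arXiv:2306.08607.

\bibitem{KMTabs}
H.~Konno, A.~Mallick and M.~Taniguchi,
\emph{On absolutely exotic diffeomorphisms of 4-manifolds},
arXiv preprint (2025).

\bibitem{KoMT}
D.~Kotschick, J.~W. Morgan and C.~H. Taubes,
\emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants},
Math. Res. Lett. \textbf{2} (1995), 119--124.

\bibitem{KMPW}
V.~Krushkal, A.~Mukherjee, M.~Powell and T.~Warren,
\emph{Corks for exotic diffeomorphisms},
arXiv:2407.04696.

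\bibitem{Lin}
J.~Lin,
\emph{The family Seiberg--Witten invariant and nonsymplectic loops of diffeomorphisms},
arXiv:2208.12082.

\bibitem{OP}
P.~Orson and M.~Powell,
\emph{Mapping class groups of simply connected 4-manifolds with boundary},
J. Differential Geom. \textbf{131} (2025), 199--275.

\bibitem{Rub98}
D.~Ruberman,
\emph{An obstruction to smooth isotopy in dimension 4},
Math. Res. Lett. \textbf{5} (1998), 743--758.

\bibitem{Rub99}
D.~Ruberman,
\emph{A polynomial invariant of diffeomorphisms of 4-manifolds},
Geom. Topol. Monogr. \textbf{2} (1999), 473--488.

\bibitem{Wall}
C.~T.~C. Wall,
\emph{Diffeomorphisms of 4-manifolds},
J. London Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
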